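\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\begin{center}{\Large\bf
Hardness of approximately counting three-dimensional matchings
and the codegree threshold for uniform hypergraphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

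\begin{abstract}
We consider the partition function of all matchings of a $k$-uniform
hypergraph without repeated edges. Karpi\'nski, Ruci\'nski and
Szyma\'nska asked whether the number of matchings has a fully polynomial
randomized approximation scheme (FPRAS) for $k=3,4,5$. We settle the case
$k=3$, which implies the other two: it is NP-hard to approximate this
number within an exponential factor, already for $3$-partite hypergraphs
of bounded degree. The same holds for the number of triangle packings of
a graph. Furthermore, we locate the computational threshold in the
activity $\la$ up to one absolute constant, for all edge sizes $k\ge3$,
maximum codegrees $C$ and maximum degrees $\Delta\ge\max\{2,C\}$. Put
$b=k-1+\min\{\binom k2(C-1),\,k(\Delta-1)\}$. A coercivity identity for
the Glauber dynamics gives an FPRAS for $\la\le1/b$, whereas for
$\la\ge A/b$ there is none unless $\mathrm{NP}=\mathrm{RP}$.
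\end{abstract}

\section{Introduction}

A matching of a $k$-uniform hypergraph $H$, or $k$-graph for short, is a
family of pairwise disjoint edges. Giving a matching $\ga$ the weight
$\la^{|\ga|}$, one obtains a gas of $k$-mers with hard core and activity
$\la$. Its partition function is denoted by $Z_H(\la)$, so that $Z_H(1)$
is the number of matchings. We ask for which $k$-graphs $Z_H(\la)$ can be
approximated in polynomial time. Throughout, the edges of a $k$-graph are
distinct sets.

For $k=2$ this is the monomer-dimer system. In \cite{HL}, O.~Heilmann and
E.~Lieb proved that it has no phase transition, and in \cite{JS},
M.~Jerrum and A.~Sinclair gave an FPRAS for all graphs. Systems of
trimers, in contrast, may have a phase transition, cf.~\cite{He}. In
\cite{KRS}, M.~Karpi\'nski, A.~Ruci\'nski and E.~Szyma\'nska extended the
method of \cite{JS} to $k$-graphs in which only a bounded number of edges
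meet three disjoint edges. They observed that for $k\ge6$ there is no
FPRAS for $Z_H(1)$ unless $\mathrm{NP}=\mathrm{RP}$, and asked whether
there is one for $k=3,4,5$. For $3$-graphs, approximation schemes were
then found for maximum degree three by A.~Dudek, M.~Karpi\'nski,
A.~Ruci\'nski and E.~Szyma\'nska \cite{DKRS} and for maximum degree four
by J.~Liu and P.~Lu \cite{LL}.

The closest earlier work is \cite{SYZ}. There R.~Song, Y.~Yin and J.~Zhao
gave an approximation scheme for maximum degree $\Delta$ and
$\la<\la_c(k)/(\Delta-1)$, where $\la_c(k)=(k-1)^{k-1}/(k-2)^k$, and
proved hardness above about twice this value. Their hard instances come
from the hard-core model and contain several copies of every edge. The
copies can be made distinct by adding a new vertex to each of them, and
in this way the question of \cite{KRS} is answered negatively for
$k=4,5$. For $k=3$ this device would need hard instances with edges of
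size two, which is the tractable case of \cite{JS}. Repeated edges do
change the problem: with them, triples are hard at every $\la>0$, while
$3$-graphs of codegree one are tractable for $\la\le1/2$, whatever their
degree.

In Section~\ref{secgap} we prove the latter statement and its analogue
for all codegrees. The tool is the coercivity identity for birth and
death dynamics, an integrated form of the calculus of D.~Bakry and
M.~\'Emery \cite{BE}. It was developed for jump processes by
A.-S.~Boudou, P.~Caputo, P.~Dai~Pra and G.~Posta \cite{BCDP}. In
\cite{KKO}, Yu.~Kondratiev, T.~Kuna and N.~Ohlerich used it to show that
a positive definite part of the interaction kernel does not decrease the
bound on the spectral gap. The corresponding criterion for discrete
systems is due to X.~Chen, Z.~Chen, Z.~Chen, Y.~Yin and X.~Zhang
\cite{CCCYZ}; for a proof along the lines of \cite{KKO} see
\cite{GJMPPS}. For matchings, the kernel is positive definite up to a
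term which involves only edges with at least two common vertices. For
maximum codegree $C$ and maximum degree $\Delta$ this gives a spectral
gap of at least $1-\la b$, and an FPRAS for $\la\le 1/b$, where
\begin{equation}\label{defb}
b=b(k,C,\Delta):=k-1+\min\Big\{\binom k2(C-1),\;k(\Delta-1)\Big\}.
\end{equation}
This part is a short application of the known criterion. Our main results
are the hardness theorems which match it.

In Section~\ref{secthree} we answer the question of \cite{KRS} for $k=3$.
For every $\la>0$ it is NP-hard to approximate $Z_H(\la)$ within an
exponential factor on $3$-partite $3$-graphs of degree $O(1+1/\la)$, see
Theorem~\ref{thmthree}. As in \cite{DFJ,Sly}, the reduction uses a gadget
with two phases, and as in \cite{GJ} these phases come from a first order
transition. The gadget consists of complete $3$-partite blocks which are
joined by pairs of large codegree. Its weight turns out to be essentially
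log-convex in the number of triples per block, so that it prefers to be
either empty or full. As a consequence, packings of triangles, or of
cliques of any fixed larger size, cannot be counted approximately in
graphs of bounded degree.

In Section~\ref{secpar} we show that there is an absolute constant $A$
such that approximation is hard whenever $\la b\ge A$, for all $k\ge3$,
$C\ge1$ and $\Delta\ge\max\{2,C\}$, see Theorem~\ref{thmmain}. Hence the
coercivity identity finds the computational threshold up to a constant
factor in all three parameters. Without a bound on the degree, the
threshold is of order $1/k$ for $C=1$ and of order $1/(k^2C)$ for
$C\ge2$.

The constant $A$ and the degree bound for $3$-graphs which come out of
the proofs are very large, and we do not determine the exact threshold.
In particular, our results do not decide the case $\la=1$ for $k$-graphs
of codegree one with $k=3,4,5$.

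\section{Matchings and dynamics}

\subsection{The space of matchings}

A $k$-graph is a pair $H=(V,E)$, where $V$ is finite and $E$ is a
non-empty set of $k$-element subsets of $V$. The degree of a vertex, and
the codegree of a pair of distinct vertices, is the number of edges
containing it. We write $\HH(k,C,\Delta)$ for the class of $k$-graphs
with all codegrees at most $C$ and all degrees at most $\Delta$. A
$3$-graph is $3$-partite if its vertices are coloured by $\Z_3$ in such a
way that each edge contains all three colours. Its matchings are also
called three-dimensional matchings. A vertex of degree one is called
private.

Let $\Gamma$ be the set of all matchings of $H$, including the empty one,
and let $\nu(H)$ be the largest size of a matching. For $\la>0$ put
\[
Z_H(\la):=\sum_{\ga\in\Gamma}\la^{|\ga|},\qquad
\mu(\ga):=\frac{\la^{|\ga|}}{Z_H(\la)},
\]
and denote the expectation with respect to $\mu$ by $\langle\cdot\rangle$.
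Let $E(\ga)$ be the set of edges which are disjoint from all edges of
$\ga$. Since $\mu(\ga+e)=\la\mu(\ga)$ for $e\in E(\ga)$, every function
$G$ on $E\times\Gamma$ satisfies
\begin{equation}\label{ibp}
\Big\langle\sum_{e\in\ga}G(e,\ga)\Big\rangle
=\la\Big\langle\sum_{e\in E(\ga)}G(e,\ga+e)\Big\rangle .
\end{equation}

\subsection{Glauber dynamics}

For $F:\Gamma\to\R$ and $e\in E(\ga)$ let $D_eF(\ga):=F(\ga+e)-F(\ga)$.
In the Glauber dynamics each edge of $\ga$ dies at rate one and each edge
of $E(\ga)$ is born at rate $\la$. The generator is
\[
LF(\ga)=\la\sum_{e\in E(\ga)}D_eF(\ga)-\sum_{e\in\ga}D_eF(\ga-e),
\]
and by \eqref{ibp} its Dirichlet form is
\begin{equation}\label{dirichlet}
\E(F,G):=-\langle F\,LG\rangle
=\la\Big\langle\sum_{e\in E(\ga)}D_eF\,D_eG\Big\rangle .
\end{equation}
Thus $-L$ is symmetric and non-negative on $L^2(\mu)$, and its kernel
consists of the constants. Its smallest positive eigenvalue is the
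spectral gap.

\subsection{Approximation of partition functions}

In all computational statements the activity is a fixed rational number.
An FPRAS for $Z_H(\la)$ is a randomized algorithm which, given $H$ and
$\delta>0$, returns with probability at least $3/4$ a value within a
factor $\ee^{\delta}$ of $Z_H(\la)$, in time polynomial in the size of
$H$ and in $1/\delta$.

\begin{define}
A partition function is called \emph{hard} on a class of graphs or
hypergraphs if there is an $\eps>0$ such that, unless
$\mathrm{NP}=\mathrm{RP}$, no randomized polynomial time algorithm
approximates it on this class within a factor $\ee^{\eps|V|}$ with
probability at least $3/4$.
\end{define}

Hardness excludes an FPRAS unless $\mathrm{NP}=\mathrm{RP}$. All our
reductions increase the number of vertices by at most a constant factor,
which only affects the value of $\eps$.

We need two known results. For a simple graph $G$ let $\alpha(G)$ be its
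independence number and $I_G(\Lambda):=\sum_I\Lambda^{|I|}$, where the sum
is over all independent sets.

\begin{theorem}[Sly and Sun \cite{SS}]\label{thmSS}
Let $d\ge3$ and $\Lambda>\la_c(d)=(d-1)^{d-1}/(d-2)^d$. Then
$I_G(\Lambda)$ is hard on graphs of maximum degree at most $d$.
\end{theorem}

\begin{theorem}[see Berman and Karpi\'nski \cite{BK}]\label{thmBK}
There is an $\eta_0\in(0,1)$ such that, given a graph $G$ of maximum
degree at most three and an integer $a$, it is NP-hard to distinguish
$\alpha(G)\ge a$ from $\alpha(G)\le a-\eta_0|V(G)|$.
\end{theorem}

The second result will be used in the following well-known form.

\begin{corollary}\label{corgap}
Let $\eta:=\eta_0/4$. Given a $3$-partite $3$-graph $K=(U,T)$ with all
degrees equal to one or two, and an integer $a$, it is NP-hard to
distinguish $\nu(K)\ge a$ from $\nu(K)\le a-\eta|T|$.
\end{corollary}

\begin{proof}
Subdivide each edge of $G$ twice. The new graph $G'$ has at most
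$4|V(G)|$ vertices and $\alpha(G')=\alpha(G)+|E(G)|$. It has a proper edge
colouring with three colours: give the edges at each old vertex different
colours, and give each middle edge a colour different from those of its
two neighbours. Let $U$ consist of the edges of $G'$ and of one element
$(v,c)$ of colour $c$ for each colour $c$ missing at a vertex $v$. Each
vertex of $G'$ then determines a triple, and two triples meet if and only
if the vertices are adjacent. Hence $|T|\le4|V(G)|$ and
$\nu(K)=\alpha(G')$.
\end{proof}

\section{Spectral gap for small codegrees}\label{secgap}

\subsection{Coercivity identity}

We recall the identity of \cite{BCDP,KKO} in the present setting and
derive it as in \cite{GJMPPS}. Fix an edge $e$. The matchings $\ga$ with
$e\in E(\ga)$ are those of the hypergraph formed by the edges disjoint
from $e$. Let $L_e$ be the generator for this hypergraph. Subtracting
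$LF(\ga)$ from $LF(\ga+e)$ we get
\begin{equation}\label{commute}
D_eLF(\ga)=L_eD_eF(\ga)-D_eF(\ga)
-\la\sum_{f\in E(\ga),\ f\cap e\ne\emptyset}D_fF(\ga).
\end{equation}
Indeed, the first term collects the moves which are possible from both
$\ga$ and $\ga+e$, the second is the death of $e$, and the third consists
of the births which $e$ prevents, including $f=e$. Now
$\langle(LF)^2\rangle=-\E(F,LF)$. We insert \eqref{commute} and apply
\eqref{dirichlet} to each $L_e$, which gives the following identity.

\begin{prop}\label{propcoer}
For all $F:\Gamma\to\R$,
\[
\langle(LF)^2\rangle=\E(F,F)
+\la^2\Big\langle\sum_{\substack{e,f\in E(\ga)\\ e\cap f=\emptyset}}
(D_fD_eF)^2\Big\rangle
+\la^2\Big\langle\sum_{\substack{e,f\in E(\ga)\\ e\cap f\ne\emptyset}}
D_eF\,D_fF\Big\rangle ,
\]
where the sums are over ordered pairs.
\end{prop}

\subsection{The overlap matrix}

The kernel in the last sum splits as
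\[
\mathbf 1_{\{e\cap f\ne\emptyset\}}=|e\cap f|-M(e,f),\qquad
M(e,f):=\max\{|e\cap f|-1,0\}.
\]
The first part is positive definite, because
\[
\sum_{e,f}|e\cap f|\,\psi(e)\psi(f)
=\sum_{v\in V}\Big(\sum_{e\ni v}\psi(e)\Big)^2\ge0 .
\]
We call $M$ the overlap matrix. One has $M(e,e)=k-1$, and $M(e,f)$ is
bounded both by $\binom{|e\cap f|}2$ and by $|e\cap f|$. For
$H\in\HH(k,C,\Delta)$, counting the pairs and the vertices in $e$ gives
\[
\sum_{f\ne e}\binom{|e\cap f|}2\le\binom k2(C-1),\qquad
\sum_{f\ne e}|e\cap f|\le k(\Delta-1).
\]
So $M$ is symmetric with non-negative entries and row sums at most $b$,
cf.~\eqref{defb}, and therefore $\|M\|\le b$. We apply this for fixed
$\ga$ to the vector $\psi(e)=D_eF(\ga)$, extended by zero outside
$E(\ga)$. Proposition~\ref{propcoer} yields
$\langle(LF)^2\rangle\ge(1-\la b)\,\E(F,F)$.

\begin{theorem}\label{thmeasy}
Let $k\ge3$ and $b=b(k,C,\Delta)$, where $\Delta=\infty$ is allowed. For
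every $H\in\HH(k,C,\Delta)$ the spectral gap of $L$ is at least
$1-\la b$. If $\la b\le1$, then $Z_H(\la)$ has an FPRAS on
$\HH(k,C,\Delta)$.
\end{theorem}

\begin{proof}
For the first statement apply the last inequality to an eigenfunction of
$L$.

For the second, note that $\la\le1/2$. Put $m=|E|$ and $t_i=i\la/(2m)$
for $0\le i\le 2m$. Let $L_i$ and $\mu_i$ be the generator and the measure
at activity $t_i$. For $1\le i<2m$ the matrix $I+L_i/(2m)$ is a transition
matrix which is reversible with respect to $\mu_i$. Its holding
probabilities are at least $1/2$ and its spectral gap is at least
$(1-t_ib)/(2m)\ge1/(4m^2)$. As $\mu_i(\emptyset)\ge2^{-m}$, after $s$
steps from the empty matching the total variation distance to $\mu_i$ is
at most $2^{m/2}\ee^{-s/(4m^2)}$. Hence these measures can be sampled in
polynomial time with exponentially small error.

For $1\le i<2m$ the ratio $Z_H(t_{i-1})/Z_H(t_i)$ is the
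$\mu_i$-expectation of $(t_{i-1}/t_i)^{|\ga|}\in[0,1]$, with $0^0=1$. By
\eqref{ibp} the derivative of $\ln Z_H$ is the expectation of
$|E(\ga)|\le m$, so this ratio is at least $\ee^{-1/4}$. The remaining
ratio $Z_H(\la)/Z_H(t_{2m-1})$ is the $\mu_{2m-1}$-expectation of
$(2m/(2m-1))^{|\ga|}\in[1,\ee]$. By Hoeffding's inequality, polynomially
many samples determine each of the $2m$ ratios within a factor
$\ee^{\delta/(2m)}$ with probability at least $1-1/(10m)$. Since
$Z_H(0)=1$, these ratios determine $Z_H(\la)$.
\end{proof}

\begin{remark}
For $3$-graphs the condition reads $\la(3C-1)\le1$. At small activity a
hard instance must therefore contain pairs of codegree at least of order
$1/\la$, however large its degrees are. Such pairs are the wires of the
next section.
\end{remark}

\section{Hardness for $3$-graphs}\label{secthree}

\subsection{Blocks, wires and rings}\label{subsecconstr}

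Let $K=(U,T)$ be as in Corollary~\ref{corgap}. We construct a $3$-graph
$H$ which depends on positive integers $\ell$, $n$ and $w$, where
$\ell\ge7$ and $\ell\equiv1\pmod 6$. Put $N:=\ell n$.

There are two kinds of edges. A \emph{block} consists of three disjoint
sets of vertices, its classes, and of all triples with one vertex in each
class. A \emph{wire} between two vertices $x,x'$ consists of $w$ edges
$\{x,x',y\}$, each with a new private vertex $y$. A \emph{bundle} between
two classes of size $N$ consists of $N$ wires which join the classes along
a bijection.

For each $u\in U$ take a set $X_u$ of $n$ vertices, called terminal
vertices. For each $t\in T$ take a \emph{ring} of $3\ell$ blocks, indexed
by $i\in\Z_{3\ell}$. Block $i$ has the classes $P_i$, $Q_i$, $P_i'$, which
receive the colours $i$, $i+1$, $i+2$ modulo $3$. The blocks $0$, $\ell$,
$2\ell$ are called terminal blocks. The classes $Q_0$, $Q_\ell$,
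$Q_{2\ell}$ have three different colours, and each of them is taken to be
the set $X_u$, where $u$ is the vertex of $t$ of the same colour. All
other classes consist of $N$ new vertices. They are joined by bundles as
follows:
\begin{enumerate}
\item $P_i'$ with $P_{i+1}$, for all $i\in\Z_{3\ell}$;
\item $Q_{c+i}$ with $Q_{c+i+1}$, for $c\in\{0,\ell,2\ell\}$ and
$i=1,3,\dots,\ell-2$.
\end{enumerate}
Every class of size $N$ lies in exactly one bundle, and a ring has
$\beta:=(9\ell-3)/2$ bundles. Different rings meet only in the sets $X_u$.

Each bundle joins classes of different colours. Giving its private
vertices the third colour, we see that $H$ is $3$-partite. The edges of
$H$ are distinct, and
\begin{equation}\label{size}
\text{all degrees are at most }2N^2+w,\qquad
|V(H)|\le(9\ell N+\beta Nw)\,|T| .
\end{equation}

The reason for this construction is the following count, which is made
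precise below. Suppose that every block of a ring contains $j$ triples of
a matching. Once the covered vertices are chosen, a block contributes
$j!^2$. If $\la w$ is large, the two ends of a bundle tend to use the same
wires, so that the covered vertices are chosen only once per bundle. Up
to an exponential factor in $j$, this choice contributes $1/j!$. With
about $3/2$ bundles per block, there remains the log-convex factor
$j!^{1/2}$ per block.

\subsection{Choice of the parameters}\label{subsecchoice}

Fix $\ell\equiv1\pmod6$ with $\ell\ge60/\eta$, and put
$\la_0:=4^{1/\eta}$. Fix an integer
\begin{equation}\label{R0}
R_0\ge\max\{(2\ee\ell)^{6\ell}\ell^6,\;1+\la_0\}
\end{equation}
so large that all $n\ge(R_0/\la_0)^{1/2}$ satisfy
\begin{equation}\label{nlarge}
n\ge15,\qquad(\ee\ell n)^{9\ell/2}\le\ee^{n/2}.
\end{equation}
The numbers $\ell$, $\la_0$ and $R_0$ are absolute constants. For
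$0<\la\le\la_0$ put
\[
w:=\lceil\ell R_0/\la\rceil,\qquad W:=1+\la w,\qquad R:=W/\ell ,
\]
so that $R_0\le R\le2R_0$. Let $n$ be the smallest positive integer for
which
\begin{equation}\label{defrho}
\rho:=\ee^{-1}\la^2n^4R^{1/\ell-3}
\end{equation}
is at least $3/2$. Then $\la^2n^4\ge R^2$, so \eqref{nlarge} holds. By
minimality of $n$ and since $(15/14)^4<4/3$, we have
\[
3/2\le\rho\le2 .
\]
In particular $n^2\le(2\ee)^{1/2}(2R_0)^{3/2}/\la$. Also
$w\le(\ell R_0+\la_0)/\la$. Hence, by \eqref{size}, there is an absolute
constant $A_0$ such that all degrees of $H$ are at most $A_0/\la$. We
abbreviate
\[
z:=N/W=n/R .
\]

\subsection{The weight of a ring}

We classify the matchings of $H$ by the numbers
$j_{t,i}\in\{0,\dots,N\}$ of their triples in block $i$ of ring $t$. For
$u\in U$ let $s_u$ be the sum of these numbers over the blocks which
contain $X_u$. The vector $\mathbf j=(j_{t,i})$ is called admissible if
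$s_u\le n$ for all $u$. Only admissible vectors occur.

For a given $\mathbf j$ we first choose, for each block and each of its
classes, the set of vertices covered by the triples of this block. In
$X_u$ the chosen sets must be disjoint, which leaves $(n)_{s_u}/\prod j!$
choices. Here $(n)_s=n(n-1)\cdots(n-s+1)$, and the product is over the
blocks containing $X_u$. Given its three sets of size $j$, a block
contributes the weight $\la^jj!^2$. A wire contributes $W$ if neither of
its ends is covered by a block, and $1$ otherwise. So a bundle between
blocks with $j$ and $j'$ triples, summed over the sets chosen at its two
ends, contributes $W^N\Phi(j,j')$, where
\[
\Phi(j,j'):=\sum_{\substack{J,J'\subset\{1,\dots,N\}\\|J|=j,\ |J'|=j'}}
W^{-|J\cup J'|}.
\]
Define $\Psi$ and $g$ by
\[
\Phi(j,j')=\Big(\frac{z^j}{j!}\Big)^{1/2}
\Big(\frac{z^{j'}}{j'!}\Big)^{1/2}\Psi(j,j'),\qquad
g(j):=\Big(\frac{\ee\rho}{n}\Big)^{j/2}j!^{1/2},
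\]
and attach the two square roots to the respective blocks. By
\eqref{defrho} we have $\la^2z^3=(\ee\rho/n)R^{-1/\ell}$. A block which is
not terminal has three bundles and obtains the factor
\[
\la^jj!^2\Big(\frac{z^j}{j!}\Big)^{3/2}=g(j)\,R^{-j/(2\ell)}.
\]
A terminal block has two bundles. We also attach to it the factor
$n^j/j!$ from the choice in $X_u$, which leaves $(n)_{s_u}/n^{s_u}$ for
$u$. It then obtains
\[
\la^jj!^2\,\frac{z^j}{j!}\,\frac{n^j}{j!}
=g(j)\,R^{-j/(2\ell)}\,R^{j/2}\Big(\frac{n^j}{j!}\Big)^{1/2}.
\]
Collecting these factors we arrive at the exact formula
\begin{equation}\label{Zformula}
Z_H(\la)=W^{\beta N|T|}\sum_{\mathbf j\text{ admissible}}\;
\prod_{u\in U}\frac{(n)_{s_u}}{n^{s_u}}\;\prod_{t\in T}\Omega(j_{t,\cdot}),
\end{equation}
where the weight of a ring with the numbers $j=(j_i)_{i\in\Z_{3\ell}}$ is
\begin{align}
\Omega(j)&:=R^{\sigma(j)/2}\prod_{i\in\Z_{3\ell}}g(j_i)
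\prod_{c\in\{0,\ell,2\ell\}}\Big(\frac{n^{j_c}}{j_c!}\Big)^{1/2}
\prod_{\text{bundles}}\Psi(j_i,j_{i+1}),\label{Omega}\\
\sigma(j)&:=j_0+j_\ell+j_{2\ell}-\frac1\ell\sum_{i\in\Z_{3\ell}}j_i .\notag
\end{align}
In the last product, $i$ and $i+1$ are the two blocks joined by the
bundle. The next lemma shows that a bundle penalizes different numbers at
its ends.

\begin{lem}\label{lembundle}
One has $\Psi(0,0)=1$ and $\Psi(n,n)\ge\ee^{-2n/\ell}$, and for all
$0\le j,j'\le N$
\[
\Psi(j,j')\le(\ell^3/R)^{|j-j'|/2}\,\ee^{2n/\ell}.
\]
\end{lem}

\begin{proof}
The first equality is clear. Keeping only the terms with $J=J'$ gives
\[
\Psi(n,n)\ge\binom NnW^{-n}\frac{n!}{z^n}=\frac{(N)_n}{N^n}
\ge(1-1/\ell)^n\ge\ee^{-2n/\ell}.
\]
For the upper bound we may assume $d:=j-j'\ge0$. If $|J'\setminus J|=a$,
then $|J\setminus J'|=d+a$, $|J\cap J'|=j'-a$ and $|J\cup J'|=j+a$. There
are at most $N^{j+a}/((j'-a)!\,(d+a)!\,a!)$ such pairs. Therefore
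\[
\Psi(j,j')\le\sum_{a=0}^{j'}
\frac{z^{d/2+a}}{(d+a)!\,a!}\,\frac{(j!\,j'!)^{1/2}}{(j'-a)!}
\le\sum_{a\ge0}\frac{x^{d+2a}}{(d+a)!\,a!},\qquad x:=(zN)^{1/2},
\]
where we used $j!/j'!\le N^d$ and $j'!/(j'-a)!\le N^a$. Put
$\theta:=(\ell^3/R)^{1/2}$. Then $\theta\le1$ by \eqref{R0}, and
$x\theta\le x/\theta=n/\ell$. Since
$x^{d+2a}=\theta^d(x/\theta)^{d+a}(x\theta)^a$, the last sum is at most
$\theta^d\ee^{x/\theta+x\theta}\le\theta^d\ee^{2n/\ell}$.
\end{proof}

The weight of a whole ring is controlled by the convex function
\[
h(y):=y\ln(\rho y),\qquad h(0):=0 .
\]

\begin{lem}\label{lemring}
One has $\Omega(0,\dots,0)=1$ and
$\Omega(n,\dots,n)\ge\rho^{3\ell n/2}\ee^{-9n}$. For every
$j\in\{0,\dots,N\}^{\Z_{3\ell}}$, with $y:=\min_ij_i/n$,
\[
\Omega(j)\le(\ee N)^{3\ell/2}
\exp\Big(\frac{3\ell n}2\,h(y)+\frac{21n}2\Big).
\]
\end{lem}

\begin{proof}
For constant vectors $\sigma$ vanishes. The first two statements follow
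from \eqref{Omega} and Lemma~\ref{lembundle}, since
$g(n)\ge\rho^{n/2}$, $n^n\ge n!$ and $\beta\le9\ell/2$.

For the upper bound put $\tau:=\sum_{i\in\Z_{3\ell}}|j_{i+1}-j_i|$. We
estimate the four factors of \eqref{Omega} in turn.

As $\ell$ is odd, the three intervals $I_c$ of $\ell$ consecutive indices
centred at $c=0,\ell,2\ell$ partition $\Z_{3\ell}$, and
\[
\sigma(j)=\frac1\ell\sum_c\sum_{i\in I_c}(j_c-j_i).
\]
Write each $j_c-j_i$ as a sum of increments inside $I_c$. Every increment
is used at most $(\ell-1)/2$ times. Hence $\sigma(j)\le\tau/2$, and the
first factor is at most $R^{\tau/4}$.

From $a!\le\ee a(a/\ee)^a$ for $a\ge1$ we get
$g(j_i)^2\le\ee N\exp(nh(j_i/n))$, which is also true for $j_i=0$. On
$(0,\ell]$ the derivative of $h$ is at most $\ln(2\ee\ell)$, and
$0\le j_i-ny\le\tau$. So $nh(j_i/n)\le nh(y)+\tau\ln(2\ee\ell)$, and the
second factor is at most
\[
(\ee N)^{3\ell/2}\,(2\ee\ell)^{3\ell\tau/2}
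\exp\Big(\frac{3\ell n}2h(y)\Big).
\]

The third factor is at most $\ee^{3n/2}$, because $n^a/a!\le\ee^n$.

Any two consecutive blocks are joined by at least one bundle, and
$\ell^3\le R$. By Lemma~\ref{lembundle} the fourth factor is thus at most
$(\ell^3/R)^{\tau/2}\ee^{9n}$.

The terms which depend on $\tau$ combine to
$\big((2\ee\ell)^{3\ell/2}\ell^{3/2}R^{-1/4}\big)^\tau$, and this is at
most one by \eqref{R0}.
\end{proof}

\subsection{The reduction}

The error terms in Lemma~\ref{lemring} are of order $n$, whereas a full
ring gains an amount of order $\ell n$. As $\ell$ is large, the partition
function determines $\nu(K)$ up to a small multiple of $|T|$.

\begin{prop}\label{propfree}
Let $0<\la\le\la_0$ and let $H$ be constructed from $K=(U,T)$ as above.
Then
\[
\Big|\ln Z_H(\la)-\beta N|T|\ln W-\frac{3\ell n}2\,\nu(K)\ln\rho\Big|
\le12\,n|T| .
\]
\end{prop}

\begin{proof}
For the lower bound take a largest matching of $K$. Put $j_{t,i}=n$ for
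all $i$ if $t$ belongs to it, and $j_{t,i}=0$ otherwise. This vector is
admissible, with $s_u=n$ for $3\nu(K)$ vertices $u$ and $s_u=0$ for the
others. Since $n!/n^n\ge\ee^{-n}$, Lemma~\ref{lemring} shows that its term
in the sum \eqref{Zformula} is at least
$(\rho^{3\ell n/2}\ee^{-12n})^{\nu(K)}$.

For the upper bound let $\mathbf j$ be admissible and put
$y_t:=\min_ij_{t,i}/n$. Then $\sum_{t\ni u}y_t\le s_u/n\le1$ for all
$u\in U$. In particular $y_t\le1$, and the triples $t$ with $y_t>1/2$ form
a matching of $K$. We have $h(y)\le\ln\rho$ on $[0,1]$, and $h(y)\le0$ on
$[0,1/2]$ because $\rho\le2$. Hence
\[
\sum_{t\in T}h(y_t)\le\nu(K)\ln\rho .
\]
Moreover $(n)_{s_u}\le n^{s_u}$, and the sum in \eqref{Zformula} has at
most $(N+1)^{3\ell|T|}\le(\ee N)^{3\ell|T|}$ terms. By
Lemma~\ref{lemring} this sum is at most
\[
(\ee N)^{9\ell|T|/2}
\exp\Big(\frac{3\ell n}2\,\nu(K)\ln\rho+\frac{21n}2|T|\Big),
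\]
and by \eqref{nlarge} the first factor is at most $\ee^{n|T|/2}$.
\end{proof}

\begin{theorem}\label{thmthree}
There is an absolute constant $A_0$ with the following property. For every
$\la>0$ there is an $\eps>0$ such that it is NP-hard to approximate
$Z_H(\la)$ within a factor $\ee^{\eps|V|}$ on $3$-partite $3$-graphs of
maximum degree at most $\max\{2,A_0/\la\}$. In particular, unless
$\mathrm{NP}=\mathrm{RP}$, for no $k\ge3$ is there an FPRAS for the number
of matchings of a $k$-graph.
\end{theorem}

\begin{proof}
Let $(K,a)$ be an instance of the problem in Corollary~\ref{corgap}.
Suppose first that $\la\le\la_0$. The parameters do not depend on $K$, so
$H$ can be constructed in polynomial time, and its degrees are at most
$A_0/\la$. We have
\[
\frac{3\ell}2\,\eta\ln\rho\ge90\ln(3/2)>36 .
\]
By Proposition~\ref{propfree}, the values which $\ln Z_H(\la)$ can take in
the cases $\nu(K)\ge a$ and $\nu(K)\le a-\eta|T|$ are therefore separated
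by an explicit interval of length $12n|T|$. An approximation of
$\ln Z_H(\la)$ with error at most $5n|T|$ distinguishes the two cases. By
\eqref{size} one may take $\eps=5n/(9\ell N+\beta Nw)$.

If $\la>\la_0$, take $H=K$. Then
$\la^{\nu(K)}\le Z_K(\la)\le2^{|T|}\la^{\nu(K)}$. Since
$\eta\ln\la>2\ln2$, the two cases are separated by an interval of length
$|T|\ln2$. As $|U|\le3|T|$, one may take $\eps=1/10$.

A randomized algorithm for an NP-hard problem gives
$\mathrm{NP}\subset\mathrm{BPP}$ and hence $\mathrm{NP}=\mathrm{RP}$. The
last statement follows by taking $\la=1$ and adding $k-3$ private vertices
to each edge, which does not change the matchings.
\end{proof}

\subsection{Example: packings of cliques}

A $K_r$-packing of a graph is a family of vertex-disjoint complete
subgraphs with $r$ vertices. For $r=2$ their number has an FPRAS by
\cite{JS}.

\begin{corollary}
For every $r\ge3$ there is a $\Delta_r$ such that the number of
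$K_r$-packings is hard on graphs of maximum degree at most $\Delta_r$.
\end{corollary}

\begin{proof}
Let $H$ be the $3$-graph of Subsection~\ref{subsecconstr} for $\la=1$, and
join two vertices if they lie in a common edge of $H$. The resulting graph
$G$ is $3$-colourable and has bounded degree. We claim that its triangles
are exactly the edges of $H$.

A private vertex has only two neighbours, so a triangle containing it is
an edge of $H$. The two ends of a wire lie in different blocks of one
ring. These blocks are disjoint, so all common neighbours of the two ends
are private. In any remaining triangle, each side lies in a block.
Terminal vertices are pairwise non-adjacent, so this triangle has a vertex
which belongs to only one block. The other two vertices then belong to the
same block. As classes are independent sets of $G$, the triangle is a
triple of this block. This proves the claim, and with
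Theorem~\ref{thmthree} the case $r=3$.

For $r>3$ complete each triangle of $G$ to a $K_r$ by $r-3$ new vertices.
Since $G$ contains no $K_4$, every $K_r$ of the new graph contains a new
vertex and is equal to the closed neighbourhood of this vertex. So the
$K_r$-packings again correspond to the matchings of $H$.
\end{proof}

\section{Dependence on edge size, codegree and degree}\label{secpar}

\subsection{Large edges}

For bounded $k$ the number $b$ is of order $C$, and
Theorem~\ref{thmthree} already matches Theorem~\ref{thmeasy}. For large
$k$ it can be of order $k^2C$. To reach this order, a positive fraction of
all pairs in an edge has to be shared with other edges. We achieve this
with unions of lines in affine planes. Codegrees are kept small by the
familiar fact that a line meets a parabola in at most two points.

\begin{prop}\label{propplanes}
Let $k\ge10$ and $2\le C\le\Delta<\infty$. If $\la\,b(k,C,\Delta)>432$,
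then $Z_H(\la)$ is hard on $\HH(k,C,\Delta)$.
\end{prop}

\begin{proof}
Let $q\ge3$ be the largest prime with $3q+1\le k$. By Bertrand's postulate
$k\le6q$. Put
\[
r:=\lfloor C/2\rfloor\ge1,\qquad
p:=\min\Big\{\frac{q-1}2,\ \Big\lfloor\frac\Delta{2r}\Big\rfloor\Big\}\ge1 .
\]
If $p=(q-1)/2$, then $q\le3p$, and $C-1\le2r$ gives
$b\le k^2r\le108\,pqr$. Otherwise $\Delta\le4pr$ and
$b\le k\Delta\le24\,pqr$. In both cases
\begin{equation}\label{pqr}
\la\,pqr>4=\la_c(3).
\end{equation}

Let $G$ be a graph of maximum degree at most three. Give each vertex $v$
three slots $c\in\{0,1,2\}$ and put the edges at $v$ into different slots.
Take a copy of the plane $\F_q^2$ for each edge of $G$ and for each unused
slot, and write $\Pi(v,c)$ for the plane in slot $c$ of $v$. For each edge
of $G$ put $\kappa(v,c)=0$ at one end and $\kappa(v,c)=p$ at the other.
For unused slots put $\kappa(v,c)=0$. For each vertex $v$, each
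$a\in\{0,\dots,p-1\}\subset\F_q$ and each $a'\in\F_q$ consider the set
\[
\bigcup_{c=0}^2\big\{(x,y)\in\Pi(v,c):\
y=(a+\kappa(v,c))\,x+a'+ca^2\big\}
\]
of $3q$ points. We form $r$ edges from it, each by adding $k-3q\ge1$
private vertices. These $pqr$ edges are called the edges of $v$, and $H$
is the $k$-graph formed by the edges of all $v$.

A point of $\Pi(v,c)$ lies in $pr$ edges of $v$, because the point and $a$
determine $a'$. So all degrees are at most $2pr\le\Delta$. If a plane is
shared by two vertices of $G$, they use the slopes $\{0,\dots,p-1\}$ and
$\{p,\dots,2p-1\}$ respectively, and these sets are disjoint in $\F_q$.
Two points of the same plane determine a line, hence at most one triple
$(v,a,a')$, and have codegree at most $r$. Two different planes belong to
at most one common vertex $v$, say in the slots $c\ne c'$. Given a point
in each of them, subtracting the two equations gives a quadratic equation
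for $a$ with leading coefficient $c-c'\ne0$. So these points have codegree
at most $2r\le C$. Thus $H\in\HH(k,C,\Delta)$.

Lines with different slopes meet. Hence every edge of $v$ meets every edge
of $v'$ if $v$ and $v'$ are adjacent. If they are distinct and not
adjacent, their edges are disjoint. The maps
$(x,y)\mapsto(x,y-\kappa(v,c)x)$ show that the edges of $v$ form a copy of
a $k$-graph $H_0$ which depends neither on $v$ nor on $G$. A matching of
$H$ is therefore given by an independent set of $G$ and a non-empty
matching of $H_0$ for each of its vertices. That is,
\[
Z_H(\la)=I_G(\Lambda),\qquad\Lambda:=Z_{H_0}(\la)-1\ge\la\,pqr .
\]
The statement follows from \eqref{pqr} and Theorem~\ref{thmSS}.
\end{proof}

\subsection{The computational threshold}

We can now combine the results of the previous sections.

\begin{theorem}\label{thmmain}
There is an absolute constant $A$ such that the following holds for all
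integers $k\ge3$, $C\ge1$, $\Delta\ge\max\{2,C\}$ and all $\la>0$, with
\[
b=k-1+\min\Big\{\binom k2(C-1),\;k(\Delta-1)\Big\}.
\]
\begin{enumerate}
\item If $\la\le1/b$, then $Z_H(\la)$ has an FPRAS on $\HH(k,C,\Delta)$.
\item If $\la\ge A/b$, then $Z_H(\la)$ is hard on $\HH(k,C,\Delta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first part is Theorem~\ref{thmeasy}. For the second put
$A:=\max\{433,36A_0\}$. We distinguish three cases.

Let $C=1$, so that $b=k-1$. As in \cite{KRS}, associate to a graph $G$ of
maximum degree at most $k$ the $k$-graph $H$ which has one edge for each
vertex $v$ of $G$. This edge consists of the edges of $G$ at $v$ and of
$k-\deg v$ private vertices. Then $H\in\HH(k,1,2)$ and
$Z_H(\la)=I_G(\la)$. Since
\[
(k-1)\la_c(k)=\Big(1+\frac1{k-2}\Big)^k\le8<A,
\]
Theorem~\ref{thmSS} applies.

Let $C\ge2$ and $k\le9$. Then $b\le36C$, and hence
$\max\{2,A_0/\la\}\le C$. The $3$-graphs of Theorem~\ref{thmthree} thus
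have all degrees, and so all codegrees, at most $C\le\Delta$. After adding
$k-3$ private vertices to each edge they belong to $\HH(k,C,\Delta)$.

The remaining case $C\ge2$, $k\ge10$ is Proposition~\ref{propplanes}.
\end{proof}

\end{document}
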